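\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{Cartan determinants of special multiserial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Cartan determinant conjecture for special multiserial algebras
over an arbitrary field, and in particular for special biserial algebras. Such
an algebra need not admit a positive grading, even when its global dimension is
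finite. We show that it always admits a nonnegative grading whose degree zero
part is monomial. The grading comes from weights on the arrows for which every
maximal nonzero path has weight one.

The argument applies to a larger class of presentations, in which only the
non-monomial relations are constrained, and only on one side. It also applies
to all non-split forms of these algebras over perfect fields. The conjecture
for general algebras is not settled here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We show by an elementary construction that a special multiserial algebra of
finite global dimension has Cartan determinant one. We begin with the history
of the question, and then give the precise statements and their limits.

Let $A$ be a finite-dimensional algebra over a field. Its Cartan matrix $C_A$
records the composition factors of the indecomposable projective modules.
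Eilenberg \cite{Ei} observed that $\det C_A=\pm1$ when $A$ has finite global
dimension, and the Cartan determinant conjecture asserts that the sign is
positive. It was proved in global dimension two by Zacharia \cite{Z} and for
positively graded algebras by Wilson \cite{W}. Further cases include left
serial rings \cite{BFVZ}, Cartan filtered rings \cite{FZ}, quasi-hereditary
rings \cite{BF}, algebras with suitable monoid gradings \cite{Sa}, and algebras
whose associated monomial algebra has finite global dimension \cite{GHS}. Most
recently, Enomoto \cite{En} proved it for representation-finite algebras over
an algebraically closed field, and Chen and Guo \cite{CG} for
representation-finite Artin algebras. See \cite{LSZ} for analogues in algebraic
geometry.

Beyond finite representation type, a standard testing ground is provided by
special biserial algebras \cite{SW} and by their mostly wild generalization,
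special multiserial algebras \cite{HW,GS}. Their relations may identify paths
of different lengths, and this can rule out every positive grading. The closest
antecedents of our approach are \cite{W,Sa,En}. As in those papers, we compute
the determinant by deforming the Cartan matrix along a grading, and we claim no
novelty for that step. What is new is the construction of the grading.

\subsection{Special multiserial algebras}

Let $k$ be a field, $Q$ a finite quiver, and $I\subset kQ$ an admissible ideal.
We compose paths from left to right. The algebra $kQ/I$ is {\em special
multiserial} if, for every arrow $a$, there is at most one arrow $b$ with
$ab\notin I$ and at most one arrow $c$ with $ca\notin I$. It is {\em special
biserial} if in addition at most two arrows start, and at most two arrows end,
at each vertex.

Our main result is the following.

\begin{thm}\label{main}
Let $A$ be a finite-dimensional $k$-algebra of finite global dimension. Suppose
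that one of the following holds.
\begin{enumerate}
\item The algebra $A$ is Morita equivalent to a special multiserial algebra.
\item The field $k$ is perfect, and $A\otimes_k\overline k$ is Morita
equivalent to a special multiserial $\overline k$-algebra.
\end{enumerate}
Then $\det C_A=1$.
\end{thm}

\begin{corollary}
The Cartan determinant conjecture holds for special biserial algebras over
every field.
\end{corollary}

\begin{remark}
In case (2), the simple $A$-modules may have nontrivial division algebras of
endomorphisms. The matrix $C_A$ then generally differs from the Cartan matrix
of $A\otimes_k\overline k$, even in size. We treat this case by descending
gradings.
\end{remark}

\begin{remark}
Example~\ref{ex:main} is a special biserial algebra of global dimension four
with no positive grading. Thus one cannot prove the theorem by applying
Wilson's result to $A$.
\end{remark}

\subsection{Threaded presentations}

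The proof uses much less than the definition above provides. By a subpath of a
path we always mean a consecutive segment.

\begin{defn}\label{def:threaded}
A finite set $\cP$ of paths of positive length in $Q$ is {\em threaded} if it
satisfies the following two conditions.
\begin{enumerate}
\item[(T1)] No member of $\cP$ is a proper subpath of another member.
\item[(T2)] For every arrow $a$, there is at most one arrow $b$ such that $ab$
is a subpath of a member of $\cP$.
\end{enumerate}
A presentation $kQ/I$ is {\em threaded} if, for some threaded set $\cP$, the
ideal $I$ is generated by paths together with linear combinations of members of
$\cP$.
\end{defn}

No condition is placed on the monomial relations or on the coefficients of the
other relations. Condition (T2) is one-sided, so members of $\cP$ are allowed
to merge. Every special multiserial algebra is threaded, with $\cP$ its set of
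maximal nonzero paths (Proposition~\ref{prop:maximal}).

The following structural statement makes no assumption on global dimension.

\begin{thm}\label{structure}
Let $A=kQ/I$ be a threaded presentation. Then $A$ has a grading
$A=\bigoplus_{n\geq0}A_n$, with vertices in degree zero and homogeneous arrows,
such that $A_0$ is a monomial algebra.
\end{thm}

From it we will deduce the following extension of Theorem~\ref{main}.

\begin{thm}\label{general}
Theorem~\ref{main} remains true with ``special multiserial algebra'' replaced
by ``algebra with a threaded presentation''.
\end{thm}

The picture behind Theorem~\ref{structure} is one-dimensional. By (T2), the
members of $\cP$ lie along threads, each of which either terminates or
eventually winds around a circle. By (T1), the passage from the beginning of a
member to its end is monotone. Weights giving every member weight one amount to
a coordinate in which this passage is a unit translation. On a circle, this is
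a discrete counterpart of Poincar\'e's semiconjugacy to a rotation. Monotone
maps of this kind are familiar from Gustafson's work on serial rings \cite{Gu}.

\begin{remark}[Limits of the method]
Our results fall short of the full conjecture. They do not cover arbitrary tame
algebras, or biserial algebras that are not special. Neither condition in
Definition~\ref{def:threaded} can be dropped from the construction of weights.
For two loops $x,y$, the set $\{x^2,x^3\}$ satisfies (T2) and the set
$\{x^2,y^2,xyx\}$ satisfies (T1). In neither set can all members have weight
one.
\end{remark}

\section{Gradings}

All algebras other than the path algebras $kQ$ are finite-dimensional, and all
modules are finite-dimensional right modules. Morita equivalences are linear
over the ground field. Given an algebra $A$, we write $S_1,\dots,S_r$ for its
simple modules and $P_1,\dots,P_r$ for their projective covers. The Cartan
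matrix has entries
$$
(C_A)_{ij}=[P_i:S_j].
$$
Its determinant and the global dimension are Morita invariant.

\subsection{Passing to degree zero}

\begin{defn}
A $\Z$-grading of an algebra $A$ is {\em nonnegative} if $A_n=0$ for $n<0$. It
is {\em positive} if in addition $A_0$ is semisimple.

We say that $A$ is {\em gradable in two steps} if it has a nonnegative grading
such that the algebra $A_0$ has a positive grading of its own.
\end{defn}

The second grading is not required to extend to $A$.

\begin{example}
A monomial algebra is positively graded by path length. Hence
Theorem~\ref{structure} implies that an algebra with a threaded presentation is
gradable in two steps.
\end{example}

The next proposition is the graded Cartan matrix argument of \cite{W}, applied
without assuming that $A_0$ is semisimple. Compare also \cite{FZ,Sa}.

\begin{prop}\label{prop:reduce}
Let $A$ be a nonnegatively graded algebra of finite global dimension.

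Then $A_0$ has finite global dimension and $\det C_A=\det C_{A_0}$.
\end{prop}

\begin{proof}
The ideal $A_{>0}$ is nilpotent, so
$$
\rad A=\rad A_0\oplus A_{>0}.
$$
Thus $A$ and $A_0$ have the same simple modules, which we place in degree zero.
We may write $P_i=e_iA$ for primitive idempotents $e_i\in A_0$. The projective
cover of $S_i$ over $A_0$ is then $e_iA_0$.

Write $P_j\langle n\rangle$ for $P_j$ with its generator placed in degree $n$.
Since the radical is graded, successive graded projective covers give a graded
resolution of $S_i$ which remains minimal after forgetting the grading. It is
therefore finite. Its terms are finite sums of modules $P_j\langle n\rangle$
with $n\geq0$.

The degree zero part of $P_j\langle n\rangle$ is $e_jA_0$ if $n=0$, and is zero
if $n>0$. Taking degree zero parts thus gives a finite projective resolution of
$S_i$ over $A_0$. This proves the first assertion.

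For the second, consider the matrix with entries
$$
C(t)_{ij}=\sum_{n\geq0}\,[e_iA_n:S_j]\,t^n\in\Z[t],
$$
where multiplicities are taken over $A_0$. Let $v_{ij}^{m,n}$ be the
multiplicity of $P_j\langle n\rangle$ in the $m$th term of the resolution of
$S_i$, and set
$$
V(t)_{ij}=\sum_{m,n\geq0}(-1)^m v_{ij}^{m,n}\,t^n\in\Z[t].
$$
Counting graded composition factors in the resolutions gives $V(t)C(t)=1$. Hence
$\det C(t)$ is a unit of $\Z[t]$, and so is constant. Finally, we have
$C(1)=C_A$ and $C(0)=C_{A_0}$.
\end{proof}

\begin{corollary}\label{cor:two}
If $A$ has finite global dimension and is gradable in two steps, then
$\det C_A=1$.
\end{corollary}

\begin{proof}
Apply the proposition to $A$ and then to $A_0$. This leads to a semisimple
algebra, whose Cartan matrix is the identity.
\end{proof}

\subsection{Descent}

In this subsection, $k$ is perfect, $K$ is an algebraic closure of $k$, and
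$\Gamma$ is the Galois group of $K$ over $k$. We write $A_K=A\otimes_kK$.

\subsubsection{Gradings as cocharacters}

We will use two standard results.

The first is the Wedderburn--Malcev theorem. An algebra $A$ over a perfect
field has a semisimple subalgebra $S$ with $A=S\oplus\rad A$, and any two such
complements are conjugate by an inner automorphism. Moreover, $S_K$ is a
complement to the radical of $A_K$.

The second concerns tori. A linear algebraic group defined over $k$ has a
maximal torus defined over $k$, and all of its maximal tori are conjugate over
$K$ \cite[Theorem 18.2 and Corollary 11.3]{Bo}. In particular, every
cocharacter can be conjugated into any given maximal torus.

Now fix a complement $S\subset A$. Let $G$ be the group of $K$-algebra
automorphisms of $A_K$ which fix $S_K$ pointwise. It is a closed
$\Gamma$-stable subgroup of $GL(A_K)$, hence a linear algebraic group defined
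over $k$. Gradings of $A_K$ with $S_K$ in degree zero are the same as
cocharacters $\lambda$ of $G$, where $\lambda(t)$ acts by $t^n$ in degree $n$.
We write $A_K^\lambda$ for the degree zero part. If $\lambda$ is
$\Gamma$-invariant, then the grading descends to $A$.

\subsubsection{Averaging}

\begin{lemma}\label{lem:average}
Let $\lambda$ be a nonnegative grading of $A_K$ with $S_K$ in degree zero.

Then there are a conjugate $\lambda'$ of $\lambda$ under $G$, and a nonnegative
grading $\mu$ of $A$ with $S$ in degree zero, such that $\mu$ commutes with
$\lambda'$ and
$$
A_K^\mu\subset A_K^{\lambda'}.
$$
In particular, if $\lambda$ is positive, then so is $\mu$.
\end{lemma}

\begin{proof}
Choose a maximal torus $T\subset G$ defined over $k$, and a conjugate
$\lambda'$ of $\lambda$ with image in $T$. Let $\lambda_1,\dots,\lambda_s$ be
the finite $\Gamma$-orbit of $\lambda'$ in the cocharacter lattice of $T$, and
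set
$$
\mu=\lambda_1+\cdots+\lambda_s.
$$
This cocharacter is $\Gamma$-invariant, so it defines a grading of $A$.

Each $\lambda_i$ is a nonnegative grading. On a weight space of $T$ in $A_K$,
the degree for $\mu$ is the sum of the degrees for the $\lambda_i$. It is
therefore nonnegative, and it vanishes only if the degree for $\lambda'$
vanishes.

If $\lambda$ is positive, then $A_K^{\lambda'}=S_K$, and hence $A_K^\mu=S_K$.
\end{proof}

\begin{prop}\label{prop:descent}
Let $A$ be an algebra over a perfect field $k$. If $A_K$ is gradable in two
steps, then so is $A$.
\end{prop}

\begin{proof}
Let $\lambda$ be a nonnegative grading of $A_K$ whose degree zero part has a
positive grading $\nu$. The degree zero part for $\nu$ is a complement to the
radical of $A_K$. After an inner automorphism, we may assume that it is $S_K$.

Take $\lambda'$ and $\mu$ as in Lemma~\ref{lem:average}, and set
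$B=A_K^{\lambda'}$. Transporting $\nu$ by the conjugating element of $G$, we
obtain a positive grading of $B$ with degree zero part $S_K$. We continue to
call it $\nu$.

Since $\mu$ commutes with $\lambda'$, it preserves $B$. Thus $\mu$ and $\nu$
both define cocharacters of the group of automorphisms of $B$ fixing $S_K$
pointwise. Conjugate $\nu$ into a maximal torus of this group containing the
image of $\mu$. It then commutes with $\mu$, and so restricts to a positive
grading of
$$
B^\mu=A_K^\mu=(A_0)_K,
$$
where $A_0\subset A$ is the degree zero part for $\mu$.

Now apply Lemma~\ref{lem:average} to the $k$-algebra $A_0$. We conclude that
$A_0$ has a positive grading over $k$.
\end{proof}

\section{Weighting threads}

The goal of this section is to construct the grading of
Theorem~\ref{structure}. It will come from the following combinatorial
statement. We extend any function on arrows additively to paths, counting
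repeated arrows with multiplicity.

\begin{prop}\label{prop:weights}
Let $\cP$ be a threaded set of paths in a finite quiver $Q$.

Then there is a function $w$ from the arrows of $Q$ to $\Q_{\geq0}$ such that
$w(p)=1$ for every $p\in\cP$.
\end{prop}

\subsection{Organization into threads}

Fix a threaded set $\cP$. If $ab$ is a subpath of a member of $\cP$, we set
$\sigma(a)=b$. By (T2), this is a partially defined function on arrows. The
{\em thread} of an arrow $a$ is the finite or infinite sequence
$$
a,\quad\sigma(a),\quad\sigma^2(a),\quad\dots
$$
continued for as long as it is defined.

Every member of $\cP$ is an initial segment of the thread of its first arrow.
By (T1), an arrow $a$ is therefore the first arrow of at most one member. If
there is such a member, we call $a$ {\em initial}, denote the member by $p_a$,
and denote its length by $\ell(a)$.

We will construct weights which vanish on the arrows that are not initial. The
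requirement $w(p_a)=1$ then determines the weight of an initial arrow $a$ from
the weights further along its thread. There are two difficulties: the weights
must stay nonnegative, and the recursion must close up on cycles.

\subsection{Construction of weights}

\subsubsection{The basic step}

The first difficulty is resolved by (T1).

\begin{lemma}\label{lem:step}
Let $a_0,a_1,a_2,\dots$ be the thread of an initial arrow $a_0$. Suppose given
numbers $u_j\geq0$, for the positions $j\geq1$ of the thread, such that
whenever $u_j\neq0$, the arrow $a_j$ is initial and
$$
u_j+u_{j+1}+\cdots+u_{j+\ell(a_j)-1}=1.
$$

Then $u_1+\cdots+u_{\ell(a_0)-1}\leq1$.
\end{lemma}

\begin{proof}
We may assume that the sum is nonzero. Let $j$ be the least index with
$1\leq j<\ell(a_0)$ and $u_j\neq0$. Then $a_j$ is initial. If we had
$j+\ell(a_j)\leq\ell(a_0)$, then $p_{a_j}$ would be a proper subpath of
$p_{a_0}$, contrary to (T1). Hence $j+\ell(a_j)>\ell(a_0)$, and so
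$$
u_1+\cdots+u_{\ell(a_0)-1}
=u_j+\cdots+u_{\ell(a_0)-1}
\leq u_j+\cdots+u_{j+\ell(a_j)-1}=1.
$$
\end{proof}

\subsubsection{Cycles}

Consider a periodic orbit of $\sigma$ of length $L$. Unroll it into an
$L$-periodic sequence of arrows $(a_i)_{i\in\Z}$ with $\sigma(a_i)=a_{i+1}$.

Set $u_i=0$ for $i>0$. For $i\leq0$, define $u_i$ by descending induction:
\begin{equation}\label{eq:rule}
u_i=
\begin{cases}
1-(u_{i+1}+\cdots+u_{i+\ell(a_i)-1})&\text{if $a_i$ is initial,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
At each stage, every nonzero value already defined comes from the first line of
\eqref{eq:rule}. So Lemma~\ref{lem:step} applies inductively and shows that
$u_i\geq0$. Since the values are integers at most one, we have $u_i\in\{0,1\}$
for all $i$.

Choose $m\geq1$ bounding the lengths of the members of $\cP$, and attach to
each $i\leq0$ the state
$$
(i\bmod L;\ u_{i+1},\dots,u_{i+m}).
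$$
By \eqref{eq:rule}, the state at $i$ determines the state at $i-1$. There are
finitely many states, so they are eventually periodic as $i\to-\infty$. Hence
there are $i_0\leq0$ and $s\geq1$ such that $u_{i-sL}=u_i$ for all $i\leq i_0$.

For $i\leq i_0$, we now define
$$
w(a_i)=\frac1s\sum_{r=0}^{s-1}u_{i-rL}.
$$
The right hand side depends only on $i$ modulo $L$. So this is a well-defined
function on the arrows of the orbit, with values in $\Q_{\geq0}$. It vanishes
on the arrows that are not initial. If $a_i$ is initial, choose the
representative $i\leq i_0-m$ and average \eqref{eq:rule} over the indices
$i,i-L,\dots,i-(s-1)L$. This gives $w(p_{a_i})=1$.

Distinct periodic orbits of $\sigma$ have no arrows in common, so we may carry
out this construction independently on each of them.

\subsubsection{Tails}

Let $a$ be an arrow which is not periodic under $\sigma$. After finitely many
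steps, its thread either ends or enters a periodic orbit. We define $w(a)$ by
induction on the number of these steps.

Suppose that $w$ has been defined on all later arrows $b$ of the thread, with
$w(b)\geq0$, with $w(b)=0$ if $b$ is not initial, and with $w(p_b)=1$ if $b$ is
initial. Set
$$
w(a)=
\begin{cases}
1-\sum_{j=1}^{\ell(a)-1}w(\sigma^j(a))&\text{if $a$ is initial,}\\
0&\text{otherwise.}
\end{cases}
$$
Lemma~\ref{lem:step}, applied to $u_j=w(\sigma^j(a))$, shows that $w(a)\geq0$.
The other two properties hold for $a$ by definition.

Every member of $\cP$ has the form $p_a$, so this completes the proof of
Proposition~\ref{prop:weights}.

\subsection{Maximal paths}

Next we check that special multiserial algebras are threaded. The underlying
fact, that their non-monomial relations lie in the socle, is part of their
basic structure theory (compare \cite{GS}). We include a proof of the form that
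we need.

Given $A=kQ/I$, call a path $p$ {\em nonzero} if $p\notin I$. Call a nonzero
path {\em maximal} if $pa\in I$ and $ap\in I$ for every arrow $a$.

\begin{prop}\label{prop:maximal}
Let $A=kQ/I$ be special multiserial, and let $\cP$ be its set of maximal paths
of positive length.

Then $\cP$ is threaded, and $I$ is spanned by paths together with linear
combinations of members of $\cP$.
\end{prop}

\begin{proof}
The set $\cP$ is finite because $I$ is admissible. A proper subpath of a
nonzero path has a nonzero extension by one arrow, which gives (T1). Subpaths
of nonzero paths are nonzero, so the special multiserial condition gives (T2).

Let $\rho=\sum_pc_pp$ be an element of $I$. After subtracting paths which lie
in $I$, we may assume that every path occurring in $\rho$ is nonzero. These
paths have length at least two, and we must show that they are maximal.

Suppose that, for some arrow $a$, the set
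$$
E=\{p\mid c_p\neq0,\ pa\notin I\}
$$
is nonempty. Each arrow has at most one predecessor in a nonzero path, so a
nonzero path is determined by its last arrow and its length. Thus if $p_0$ is
the shortest member of $E$, every other member has the form $p=h_pp_0$, with
$h_p$ a path of positive length. In $A$, we obtain
$$
0=\rho a=\Big(c_{p_0}+\sum_{p\in E,\ p\neq p_0}c_ph_p\Big)\,p_0a.
$$
The factor in parentheses is a nonzero scalar plus an element of the radical,
so it is a unit. Hence $p_0a=0$ in $A$, a contradiction.

The symmetric argument excludes nonzero extensions on the left.
\end{proof}

The following example shows that arrows of weight zero cannot be avoided.

\begin{example}\label{ex:main}
Let $Q$ have six vertices $u,v,1,3,5,7$, and eight arrows $a_i$, indexed by
$i\in\Z/8$, forming the closed walk
$$
u\xrightarrow{a_0}1\xrightarrow{a_1}v\xrightarrow{a_2}3\xrightarrow{a_3}v
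\xrightarrow{a_4}5\xrightarrow{a_5}u\xrightarrow{a_6}7\xrightarrow{a_7}u.
$$
For integers $i<j$, write $[i,j]=a_ia_{i+1}\cdots a_{j-1}$. The paths
$$
p=[6,12],\qquad q=[0,10]
$$
both run from $u$ to $v$, and neither is a subpath of the other. Let $I$ be
spanned by $p-q$ together with all paths that are subpaths of neither $p$ nor
$q$. Then $A=kQ/I$ is special biserial, with maximal paths $p$ and $q$.

First, we compute the global dimension. We have $\rad P_v\simeq P_3\oplus P_5$,
so $\pd S_v=1$. We also have
$$
\rad P_1\simeq P_v/P_5,\qquad\rad P_3\simeq P_v/P_3,
$$
so $\pd S_1=\pd S_3=2$. The relation $p=q$ gives exact sequences
$$
0\to S_v\to P_1\oplus P_7\to P_u\to S_u\to0,
$$
$$
0\to S_v\to P_5\oplus P_7\to P_u\to P_7\to S_7\to0,
$$
so $\pd S_u=3$ and $\pd S_7=4$. Finally, the kernel of $P_u\to\rad P_5$ is
$a_0A+[6,11]A$. It contains $a_0A\simeq P_1$ with quotient $S_3$, so
$\pd S_5\leq4$. Thus $A$ has global dimension four.

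Second, suppose that $A$ had a positive grading. After an inner automorphism,
we may assume that its degree zero part is spanned by the vertices. Since $Q$
has no parallel arrows, there are homogeneous elements $b_i$ of degrees $d_i>0$
such that $b_i-a_i$ is a combination of longer paths parallel to $a_i$.

Substituting the $b_i$ for the $a_i$ does not change $q$, since all longer
paths vanish. It does not change $p$ either. Indeed, any additional term would
be a longer path from $u$ to $v$ which visits the vertex $3$ after the vertex
$7$. But the only longer nonzero path from $u$ to $v$ is $q$, which does not do
so. Comparing the degrees of the two sides of $p=q$, we find
$$
d_0+d_1+d_4+d_5=0,
$$
a contradiction.

On the other hand, the function with $w(a_6)=1$ and all other values zero
satisfies $w(p)=w(q)=1$. The corresponding degree zero part is the monomial
algebra obtained by deleting $a_6$.
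\end{example}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{structure}]
Let $\cP$ be a threaded set as in Definition~\ref{def:threaded}, and take $w$
as in Proposition~\ref{prop:weights}. Choose an integer $N\geq1$ such that $Nw$
has integer values. Grade $kQ$ by placing the vertices in degree zero and each
arrow $a$ in degree $Nw(a)$.

Every path is homogeneous, and every linear combination of members of $\cP$ is
homogeneous of degree $N$. Hence $I$ is a graded ideal, and $A$ inherits a
nonnegative grading.

The degree zero part of $kQ$ is $kQ'$, where $Q'$ is the subquiver consisting
of all vertices and the arrows of weight zero. Since the grading is
nonnegative, generators of $I$ of positive degree do not contribute to
$I\cap kQ'$. The generators of degree zero are paths. Therefore
$A_0=kQ'/(I\cap kQ')$ is a monomial algebra.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{general}]
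By Proposition~\ref{prop:maximal}, it suffices to prove Theorem~\ref{general}.

In case (1), Morita invariance allows us to assume that $A$ itself has a
threaded presentation. By Theorem~\ref{structure}, it is gradable in two steps.
So $\det C_A=1$ by Corollary~\ref{cor:two}.

In case (2), set $K=\overline k$, and let $B$ be a $K$-algebra with a threaded
presentation which is Morita equivalent to $A_K$. Then
$$
A_K\simeq\End_B\Big(\bigoplus_i(e_iB)^{\oplus m_i}\Big),
$$
where the $e_i$ are the vertices and $m_i\geq1$. The grading of $B$ given by
Theorem~\ref{structure} induces a nonnegative grading of $A_K$ with degree zero
part
$$
\End_{B_0}\Big(\bigoplus_i(e_iB_0)^{\oplus m_i}\Big).
$$
In turn, the length grading of the monomial algebra $B_0$ induces a nonnegative
grading of this algebra with degree zero part $\prod_iM_{m_i}(K)$.

Thus $A_K$ is gradable in two steps. By Proposition~\ref{prop:descent}, so is
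$A$, and Corollary~\ref{cor:two} gives $\det C_A=1$.
\end{proof}

\end{document}
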